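\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem,thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[style=definition,name=Definition,sibling=theorem]{definition}
\declaretheorem[style=definition,name=Problem,sibling=theorem]{problem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vocab}[1]{\textbf{#1}}

\title{Images of Linear Forms and a Problem of Nathanson}
\author{Claude}
\date{Autonomous unpublished manuscript}

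\begin{document}
\begin{abstract}
For a linear form $f$ with integer coefficients, let $f(A)$ be the set of
values that $f$ takes when its variables range over $A$.
Solving a problem of Nathanson for all pairs of linear forms, we prove that
there are sets $A\subseteq\ZZ/m\ZZ$ with $f(A)=\ZZ/m\ZZ$ and $|g(A)|=o(m)$
if and only if no nonzero multiple of $f$ arises from $g$ by identifying
and deleting variables. The same condition decides whether some finite set
of integers has $|f(A)|>|g(A)|$, and the saving is always an explicit power.
We also show that the phenomenon fails for sums of many products:
if $A-A=\ZZ/m\ZZ$, then every residue is a sum of $60$ products of two
elements of $A$.
\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
A \vocab{linear form} is a polynomial $f=a_1x_1+\dots+a_nx_n$ whose
coefficients are nonzero integers. It is \vocab{primitive} if
$\gcd(a_1,\dots,a_n)=1$. For a subset $A$ of $\ZZ$ or of $\ZZ/m\ZZ$, the
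\vocab{image} of $A$ is
$$f(A)=\{f(x_1,\dots,x_n): x_1,\dots,x_n\in A\}.$$
\end{definition}

The question studied here is when the image under one form can be much
larger than the image under another. The classical case compares
differences with sums. Haight \cite{haight} showed that for every $k$
there are a modulus $m$ and a set $A\subseteq\ZZ/m\ZZ$ such that $A-A$
contains every residue while the $k$-fold sumset $kA$ does not.
Ruzsa \cite{ruzsa} strengthened this to a power saving.
For general forms, there are two versions of the question.

\begin{problem}\label{prob:main}
Let $f$ and $g$ be linear forms.
\begin{enumerate}[label=(\roman*)]
\item (\cite{noors,nathanson_problems})
Is there a finite set $A\subseteq\ZZ$ with $|f(A)|>|g(A)|$?
\item (\cite{nathanson_comparison})
Are there, for every $\eta>0$, a modulus $m$ and a set
$A\subseteq\ZZ/m\ZZ$ with $f(A)=\ZZ/m\ZZ$ and $|g(A)|<\eta m$?
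\end{enumerate}
\end{problem}

Nathanson, O'Bryant, Orosz, Ruzsa, and Silva \cite{noors} answered (i)
when both forms have two variables. Iyer, Lazarev, Miller, and Zhang
\cite{ilmz} answered it for forms with coefficients $\pm1$ and the same
number of variables. For (ii), Nathanson \cite{nathanson_comparison}
proved a version of Haight's theorem for pairs in which some nonempty set
of coefficients of $f$ sums to zero and no such set exists for $g$.
We know of no earlier criterion for general pairs.

There is one evident obstruction. Write $f=a_1x_1+\dots+a_nx_n$ and
$g=b_1y_1+\dots+b_hy_h$.

\begin{definition}
We write $f\preceq g$ if there are pairwise disjoint sets
$J_1,\dots,J_n\subseteq\{1,\dots,h\}$ and a rational $\lambda\neq0$ such
that $\sum_{j\in J_i}b_j=\lambda a_i$ for every $i$.
\end{definition}

Substituting $y_j=x_i$ for $j\in J_i$, and a fixed element of $A$ for the
remaining variables, gives the following.

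\begin{proposition}\label{prop:obstruction}
If $f\preceq g$ and $A\subseteq\ZZ$ is nonempty, then $g(A)$ contains a
translate of $\lambda\cdot f(A)$. If $f$ is primitive, then $\lambda$ is
an integer, and the same holds for nonempty $A\subseteq\ZZ/m\ZZ$.
\end{proposition}

Our main result (\Cref{sec:comparison}) says that there is no other
obstruction. It settles both parts of \Cref{prob:main} for every pair of
linear forms.

\begin{restatable}{theorem}{criterion}\label{thm:criterion}
For linear forms $f$ and $g$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $f\not\preceq g$.
\item Some finite set $A\subseteq\ZZ$ has $|f(A)|>|g(A)|$.
\item For every $\eta>0$, there are $m$ and $A\subseteq\ZZ/m\ZZ$ with
$f(A)=\ZZ/m\ZZ$ and $|g(A)|<\eta m$.
\end{enumerate}
\end{restatable}

If $f$ and $g$ have the same number of variables, then $f\preceq g$ only
when they agree up to scaling and reordering. So the theorem of
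\cite{noors} holds in any number of variables. We can also compare many
forms at once.

\begin{restatable}{theorem}{ordering}\label{thm:ordering}
Let $f_1,\dots,f_\ell$ be linear forms, where $\ell\geq2$.
There is a finite set $A\subseteq\ZZ$ with
$$|f_1(A)|<|f_2(A)|<\dots<|f_\ell(A)|$$
if and only if $f_j\not\preceq f_i$ for all $i<j$.
In that case, there are $c>0$ and arbitrarily large finite sets $A$ with
$|f_{i+1}(A)|>|f_i(A)|^{1+c}$ for all $i<\ell$.
\end{restatable}

Both theorems come from a single construction, given in
\Cref{sec:construction}.

\begin{restatable}{theorem}{construction}\label{thm:construction}
Let $k,M\geq2$ be integers and let $\eps=M^{-13k^2}$.
Let $\cF$ be a nonempty set of at most $M$ primitive linear forms, each
having at most $M$ variables and coefficients in $[-M,M]$.
Let $\cG$ consist of all linear forms $g$ with at most $k$ variables and
coefficients in $[-M,M]$ such that $f\not\preceq g$ for every $f\in\cF$.
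There is a constant $C=C(k,M)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $m\geq1$, there is a set $A\subseteq[-Cm,Cm]$ such that
$f(A)\supseteq[-m,m]$ for all $f\in\cF$ and $|g(A)|\leq Cm^{1-\eps}$ for
all $g\in\cG$.
\item There is a set $A\subseteq\ZZ$ such that $f(A)=\ZZ$ for all
$f\in\cF$ and $|g(A)\cap[-m,m]|\leq Cm^{1-\eps}$ for all $g\in\cG$ and
$m\geq1$.
\end{enumerate}
\end{restatable}

For example, distinct sets of powers of two have distinct sums. Hence for
every $k$ there is a set with $A+A=\ZZ$ for which
$A+2\cdot A+4\cdot A+\dots+2^{k-1}\cdot A$ has density zero.
Neither of these forms has a set of coefficients summing to zero.

The exponent is also of interest in Haight's case. Let $\alpha_k$ be the
infimum of $\log|kA|/\log|A-A|$ over finite sets $A\subseteq\ZZ$ with
$|A|\geq2$. Ruzsa \cite{ruzsa} proved that $1-2^{-k}\leq\alpha_k<1$.
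Taking $f=x_1-x_2$, $g=y_1+\dots+y_k$, and $M=2$ in
\Cref{thm:construction}(a), and letting $m\to\infty$, gives the following.

\begin{corollary}\label{cor:haight}
For every $k\geq2$, we have $\alpha_k\leq1-2^{-13k^2}$.
\end{corollary}

We do not know whether $k$ or $k^2$ is the right order in this exponent.

The plan of the proof resembles that of Saengrungkongka's construction of sparse
$k$-AP covering sets \cite{covering}, part of which builds on Green and
Ruzsa \cite{green_ruzsa}. There, a local gain that holds for every target
residue is repeated over enough primes to outweigh the logarithm lost in a
random choice. The resulting finite set is then used as a set of digits.
Our proof has similar steps, with a linear local construction in place of the
Fourier-analytic one.

We also use an idea from Ruzsa's proof of Haight's theorem \cite{ruzsa}:
targets that are told apart by earlier primes may be represented by
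different linear formulas modulo a new prime. Ruzsa's induction spends a
new coordinate on every configuration of targets, so the size of the group
is exponentiated at each stage. Our random choice needs only
logarithmically many primes, and this is what gives \Cref{cor:haight}.

\subsection{Relation to Sums of Products}

Nathanson \cite{nathanson_comparison} posed \Cref{prob:main}(ii) for
polynomials as well. Mili\'cevi\'c \cite{milicevic} gave a positive answer
for $f=x_1-x_2$ when $g$ is a sum of up to three products $y_iy_j$ and any
number of further variables. This leaves open whether Haight's theorem
extends to any number of products. In \Cref{sec:products}, we show that it
does not.

\begin{restatable}{theorem}{products}\label{thm:products}
If $A\subseteq\ZZ/m\ZZ$ satisfies $A-A=\ZZ/m\ZZ$, then every element of
$\ZZ/m\ZZ$ has the form $a_1a_1'+\dots+a_{60}a_{60}'$ with all
$a_i,a_i'\in A$.
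\end{restatable}

We have not tried to find the least possible number of products, and we do
not obtain a criterion for general polynomials.

\subsection{Notation}

Intervals are intervals of integers, and logarithms are natural.
We write $\lambda\cdot A=\{\lambda a:a\in A\}$, and $\langle u,v\rangle$
for the dot product of two vectors. The notation $X\ll Y$, or $Y\gg X$,
means that $X\leq CY$ for a constant $C$ depending only on the forms under
discussion.

\section{Arithmetic Construction: Proof of
\texorpdfstring{\Cref{thm:construction}}{the Construction Theorem}}
\label{sec:construction}

In this section, $k$, $M$, $\eps$, $\cF$, and $\cG$ are as in
\Cref{thm:construction}. We set
$$D=4M^2,\qquad \delta=D^{-k},\qquad L=D^{3k},\qquad P=L^{2k}.$$
For each $f\in\cF$ and each target $x$, we will choose one solution of
$f(x_1,\dots,x_n)=x$ and put its coordinates into our set. The task is to
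make these choices so that $g$ takes few values. There are five steps.
\begin{enumerate}
\item\label{step:local}
Modulo one prime, we represent every target in such a way that one
prescribed linear combination of the coordinates vanishes.
\item\label{step:primes}
We pick $k$ levels of primes. Each level has far more primes than the
logarithm of the product of the earlier levels.
\item\label{step:sampling}
For each prime, we decide at random which combination to kill, depending
on the residue of the target modulo the earlier levels.
\item\label{step:crt}
We join these choices by the Chinese remainder theorem. Every value of $g$
is then divisible by many primes from one of the levels.
\item\label{step:tensor}
We lift the resulting set to the integers and use it as a set of digits.
\end{enumerate}

Step (\ref{step:local}) is linear algebra.

\begin{lemma}\label{lem:local}
Let $p>P$ be prime, and let $a\in\ZZ^n$ be the coefficient vector of some
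$f\in\cF$. Suppose that $c\in[-kM,kM]^n$ is not a nonzero rational
multiple of $a$. Then there is $e\in(\ZZ/p\ZZ)^n$ with
$\langle a,e\rangle=1$ and $\langle c,e\rangle=0$.
\end{lemma}
\begin{proof}
If $c=0$, it is enough that $a$ is nonzero modulo $p$. Otherwise $a$ and
$c$ are linearly independent over $\mathbb Q$, so some minor
$a_ic_j-a_jc_i$ is nonzero. Its absolute value is at most $2kM^2<p$.
Thus $a$ and $c$ remain independent modulo $p$, and the two equations have
a solution.
\end{proof}

We record the combinations to be killed as words. A \vocab{letter} is a
pair $(i,b)$ of integers with $1\leq i\leq M$ and $1\leq|b|\leq M$, so
there are $2M^2$ letters. A \vocab{word} $w$ is a nonempty finite sequence
of letters, and $|w|$ is its length.

Let $f\in\cF$ have coefficient vector $a\in\ZZ^n$. If every letter $(i,b)$
of $w$ has $i\leq n$, let $c(w)\in\ZZ^n$ be the vector whose $i$-th entry
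is the sum of $b$ over the letters $(i,b)$ of $w$, counted with
multiplicity. Call such a word \vocab{$f$-admissible} if $|w|\leq k$ and
$c(w)$ is not a nonzero rational multiple of $a$. By \Cref{lem:local}, for
every prime $p>P$ and every word $w$, we can fix a vector $e_p(f,w)$ with
\begin{equation}\label{eq:local}
\langle a,e_p(f,w)\rangle=1,\qquad\text{and}\qquad
\langle c(w),e_p(f,w)\rangle=0\ \text{ if $w$ is $f$-admissible.}
\end{equation}

The primes for step (\ref{step:primes}) are supplied by the next lemma.

\begin{lemma}\label{lem:primes}
There are disjoint sets $\cP_1,\dots,\cP_k$ of primes in $(P,2P]$ with
$|\cP_t|=L^t$. Let $N_t$ be the product of the primes in
$\cP_1\cup\dots\cup\cP_t$, with $N_0=1$ and $N=N_k$. Then
\begin{enumerate}[label=(\alph*)]
\item $(4M^3N_{t-1})^k<\exp(\delta L^t/8)$ for $1\leq t\leq k$;
\item $P\geq N^\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
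We need at most $2L^k=2\sqrt P$ primes. The interval $(P,2P]$ contains
more than $P/(3\log 2P)$ primes \cite{finsler}, which is enough because
$P\geq16^{24}$.

For (a), we have $\log N_{t-1}\leq2L^{t-1}\log(2P)\leq6kL^{t-1}\log L$
and $4M^3\leq L$. Therefore
$$k\log(4M^3N_{t-1})\leq7k^2L^{t-1}\log L=21k^3L^{t-1}\log D.$$
Since $k\geq2$ and $D\geq16$, we have
$168k^3\log D<16^{2k-1}D\leq D^{2k}=\delta L$. This proves (a).

For (b), note that $N\leq(2P)^{2L^k}\leq P^{4L^k}$. As $D\leq M^4$, we
have $4L^k=4D^{3k^2}\leq M^{13k^2}=1/\eps$.
\end{proof}

Fix these primes, which depend only on $k$ and $M$, and turn to step
(\ref{step:sampling}). A \vocab{table} assigns a word $W_p(f,z)$ to every
$p\in\cP_t$, $f\in\cF$, and $z\in\ZZ/N_{t-1}\ZZ$, for $1\leq t\leq k$.
A \vocab{request of level $t$} is a sequence
$$\rho=\big((f_j,z_j,i_j,b_j)\big)_{j=1}^h,\qquad 1\leq h\leq k,$$
where $f_j\in\cF$, $z_j\in\ZZ/N_{t-1}\ZZ$, and $(i_j,b_j)$ is a letter.
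For each pair $(f,z)$ that occurs in $\rho$, let $w_\rho(f,z)$ be the word
listing, in order, the letters $(i_j,b_j)$ with $(f_j,z_j)=(f,z)$.
A prime $p\in\cP_t$ \vocab{serves} $\rho$ if $W_p(f,z)=w_\rho(f,z)$ for
all these pairs.

\begin{lemma}\label{lem:sampling}
For each $1\leq t\leq k$, there are fewer than $\exp(\delta L^t/8)$
requests of level $t$. Moreover, there is a table in which every request
of level $t$ is served by at least $\delta L^t/2$ primes of $\cP_t$, for
every $t$.
\end{lemma}
\begin{proof}
Each term of a request has at most $2M^3N_{t-1}$ possible values, so there
are at most $(4M^3N_{t-1})^k$ requests. The first claim follows from
\Cref{lem:primes}(a).

Choose the entries of the table independently. For each entry, pick a
length $r\geq1$ with probability $2^{-r}$, and then pick $r$ letters
uniformly and independently. A given word $w$ appears with probability
$D^{-|w|}$.

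Fix a request $\rho$ of level $t$ with $h$ terms. Its words belong to
distinct pairs $(f,z)$ and have total length $h$. So each $p\in\cP_t$
serves $\rho$ with probability $D^{-h}\geq\delta$, independently of the
other primes. By Chernoff's bound, a binomial random variable with mean
$\mu$ is less than $\mu/2$ with probability at most $\exp(-\mu/8)$.
Hence
$$\mathbb P\big(\text{fewer than $\delta L^t/2$ primes serve }\rho\big)
\leq\exp(-\delta L^t/8).$$
By the union bound, some choice of the entries for the primes of $\cP_t$
works for all requests of level $t$. Different levels use different
entries, so we can make this choice for each level separately.
\end{proof}

Step (\ref{step:crt}) is the only place where the hypothesis
$f\not\preceq g$ is used.

\begin{lemma}\label{lem:crt}
There is a set $S\subseteq\ZZ/N\ZZ$ containing $0$ such that
\begin{enumerate}[label=(\alph*)]
\item $f(S)=\ZZ/N\ZZ$ for every $f\in\cF$;
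\item $|g(S)|\leq kN/P^2$ for every $g\in\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the table from \Cref{lem:sampling}. For $f\in\cF$ with $n$ variables
and $x\in\ZZ/N\ZZ$, the Chinese remainder theorem gives a vector
$s(f,x)\in(\ZZ/N\ZZ)^n$ with
$$s(f,x)\equiv x\,e_p\big(f,W_p(f,x\bmod N_{t-1})\big)\pmod p
\qquad(1\leq t\leq k,\ p\in\cP_t).$$
Let $S$ consist of all coordinates $s(f,x)_i$ of these vectors. Taking
$x=0$ shows that $0\in S$. By \eqref{eq:local}, we have $f(s(f,x))=x$,
which proves (a).

For (b), let $g=b_1y_1+\dots+b_hy_h\in\cG$. Every element of $g(S)$ can be
written as
$$\sigma=\sum_{j=1}^h b_j\,s(f_j,x_j)_{i_j}.$$
For $0\leq t\leq k$, let $\Pi_t$ be the partition of $\{1,\dots,h\}$
according to the value of $(f_j,\,x_j\bmod N_t)$. Each of these $k+1$
partitions refines the previous one, and each has between $1$ and $k$
parts. Thus $\Pi_{t-1}=\Pi_t$ for some $1\leq t\leq k$. For this $t$,
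consider the request
$$\rho=\big((f_j,\ x_j\bmod N_{t-1},\ i_j,\ b_j)\big)_{j=1}^h.$$

We claim that every prime $p\in\cP_t$ serving $\rho$ divides $\sigma$.
Let $J$ be a part of $\Pi_{t-1}$, with associated pair $(f,z)$, and let
$w=w_\rho(f,z)$. The $i$-th entry of $c(w)$ is $\sum_{j\in J_i}b_j$, where
the sets $J_i=\{j\in J:i_j=i\}$ are pairwise disjoint. Since
$f\not\preceq g$, the word $w$ is $f$-admissible. Since $J$ is also a part
of $\Pi_t$, the targets $x_j$ with $j\in J$ have a common residue $x$
modulo $p$. Finally, $W_p(f,z)=w$ because $p$ serves $\rho$.
By \eqref{eq:local},
$$\sum_{j\in J}b_j\,s(f,x_j)_{i_j}\equiv
x\,\langle c(w),e_p(f,w)\rangle\equiv0\pmod p.$$
Summing over the parts $J$ proves the claim.

The product of the primes serving $\rho$ is a divisor of $N$ that depends
only on $\rho$, and it is at least $P^{\delta L^t/2}$. So each request of
level $t$ accounts for at most $NP^{-\delta L^t/2}$ values of $\sigma$.
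Counting requests with \Cref{lem:sampling}, we obtain
$$|g(S)|\leq\sum_{t=1}^k\exp(\delta L^t/8)\,NP^{-\delta L^t/2}
\leq kNP^{-\delta L/4}\leq\frac{kN}{P^2},$$
where the last inequality uses $\delta L=D^{2k}\geq8$.
\end{proof}

For step (\ref{step:tensor}), we need digits that represent the targets
exactly, not only modulo $N$. This costs a constant factor, which is
absorbed by one of the two factors of $P$ gained above. Note that $N$ is
odd, and put $I=[-\frac{N-1}2,\frac{N-1}2]$.

\begin{lemma}\label{lem:digits}
There is a set $B\subseteq[-2M^5N,2M^5N]$ containing $0$ such that
\begin{enumerate}[label=(\alph*)]
\item $f(B)\supseteq I$ for every $f\in\cF$;
\item $|g(B)|\leq N^{1-\eps}$ for every $g\in\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=a_1x_1+\dots+a_nx_n\in\cF$. As $f$ is primitive, some $v\in\ZZ^n$
has $f(v)=1$. We may reduce $v_2,\dots,v_n$ modulo $a_1$ and adjust $v_1$.
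Then $|v_i|\leq M$ for $i\geq2$, and $|v_1|\leq1+(n-1)M^2\leq M^3$.

Take $S$ from \Cref{lem:crt}. Given $x\in I$, choose $\beta\in I^n$ whose
coordinates reduce to elements of $S$ and which satisfies
$f(\beta)\equiv x\pmod N$. Then $f(\beta)=x+uN$ with $|u|\leq M^2$.
The vector $\beta-uNv$ is mapped to $x$ by $f$. Its coordinates still
reduce to elements of $S$, and their absolute values are at most $2M^5N$.
Let $B$ consist of $0$ and all these coordinates, over all $f\in\cF$ and
$x\in I$. Then (a) holds.

For $g\in\cG$, the set $g(B)$ lies in $[-2kM^6N,2kM^6N]$ and reduces into
$g(S)$ modulo $N$. This interval has at most $5kM^6$ elements in each
residue class. Since $P=D^{6k^2}\geq5k^2M^6$, we get
$$|g(B)|\leq5kM^6\cdot\frac{kN}{P^2}\leq\frac NP\leq N^{1-\eps}$$
by \Cref{lem:primes}(b).
\end{proof}

It remains to take tensor powers. Here is the theorem again.

\construction*
\begin{proof}[Proof of \Cref{thm:construction}]
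With $B$ from \Cref{lem:digits}, define
$$A_r=\left\{\sum_{i=0}^{r-1}\beta_iN^i:
\beta_0,\dots,\beta_{r-1}\in B\right\}\subseteq[-4M^5N^r,4M^5N^r].$$
For any linear form $\phi$, the set $\phi(A_r)$ consists of the sums
$\sum_{i<r}\gamma_iN^i$ with all $\gamma_i\in\phi(B)$. Every integer of
absolute value less than $N^r/2$ has an $r$-digit expansion in base $N$
with digits in $I$. Hence $f(A_r)$ contains all such integers when
$f\in\cF$, while $|g(A_r)|\leq N^{(1-\eps)r}$ when $g\in\cG$.

Given $m$, let $r$ be the least integer with $N^r>2m$, so that
$N^r\leq2Nm$. Then $A_r$ satisfies (a) with $C=8M^5N$.

For (b), let $A=\bigcup_{r\geq1}A_r$. Clearly $f(A)=\ZZ$ for $f\in\cF$.
Since $0\in B$, every element of $A$ is congruent modulo $N^r$ to an
element of $A_r$. So $g(A)$ meets at most $|g(A_r)|$ residue classes
modulo $N^r$. With $r$ chosen from $m$ as above, the elements of $[-m,m]$
lie in distinct classes. Thus
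$|g(A)\cap[-m,m]|\leq|g(A_r)|\leq Cm^{1-\eps}$.
\end{proof}

\section{Comparing Linear Forms: Proofs of
\texorpdfstring{\Cref{thm:criterion,thm:ordering}}{the Comparison Theorems}}
\label{sec:comparison}

Scaling a form changes neither the relation $\preceq$ nor the sizes of its
images in $\ZZ$. We use this in both proofs of this section.

\criterion*
\begin{proof}
Write $f=qf_0$, where $q$ is a positive integer and $f_0$ is primitive.
For $A\subseteq\ZZ/m\ZZ$, we have $f(A)=\ZZ/m\ZZ$ if and only if
$\gcd(q,m)=1$ and $f_0(A)=\ZZ/m\ZZ$.

Suppose that (a) fails, so that $f_0\preceq g$ with some nonzero integer
multiplier $\lambda$. By \Cref{prop:obstruction}, every finite
$A\subseteq\ZZ$ has $|g(A)|\geq|f(A)|$. By the same proposition, every
$A\subseteq\ZZ/m\ZZ$ with $f(A)=\ZZ/m\ZZ$ has $|g(A)|\geq m/|\lambda|$.
So (b) and (c) both fail.

Suppose that (a) holds. Apply \Cref{thm:construction}(a) with
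$\cF=\{f_0\}$, choosing $k$ and $M$ so that $g\in\cG$. The resulting set
has $|f(A)|>m$ and $|g(A)|\leq Cm^{1-\eps}$, which gives (b) for large
$m$. Reducing it modulo a large $m$ coprime to $q$ gives (c).
\end{proof}

For several forms, we multiply together one set for each consecutive pair.
The sets have very different sizes, so that each comparison is decided by
its own factor.

\ordering*
\begin{proof}
Necessity follows from \Cref{prop:obstruction}. For sufficiency, we may
assume that all the forms are primitive. Choose $k\geq2$ and $M\geq\ell$
bounding their numbers of variables, with $M$ also bounding the absolute
values of their coefficients. Let $\eps=M^{-13k^2}$ and $K=4/\eps$.
For a large integer $m$ and $1\leq t<\ell$, put $m_t=m^{K^{\ell-1-t}}$.

Apply \Cref{thm:construction}(a) with $\cF=\{f_{t+1},\dots,f_\ell\}$ and
with $m_t$ in place of $m$. By hypothesis, $f_1,\dots,f_t\in\cG$.
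We get a set $X_t\subseteq[-Cm_t,Cm_t]$ such that
$$m_t\leq|f_i(X_t)|\ll m_t\quad(i>t),\qquad
1\leq|f_i(X_t)|\ll m_t^{1-\eps}\quad(i\leq t).$$
Consequently,
$$\frac{|f_{i+1}(X_t)|}{|f_i(X_t)|}\gg
\begin{cases}
1&\text{if }t<i,\\
m_i^\eps&\text{if }t=i,\\
m_t^{-1}&\text{if }t>i.
\end{cases}$$

Let $A=\{\sum_{t=1}^{\ell-1}x_tT^t:x_t\in X_t\}$. If the integer $T$ is
large enough, then $|f_i(A)|=\prod_t|f_i(X_t)|$ for every $i$. Since
$\prod_{t>i}m_t\leq m_i^{2/K}=m_i^{\eps/2}$, we have
$$\frac{|f_{i+1}(A)|}{|f_i(A)|}\gg m_i^{\eps/2}\geq m^{\eps/2}.$$
On the other hand, $|f_i(A)|\ll\prod_tm_t\leq m_1^2=m^{2K^{\ell-2}}$.
The required inequalities therefore hold with $c=\eps/(8K^{\ell-2})$ once
$m$ is large. Finally, $|f_\ell(A)|\geq m$, so $|A|\to\infty$ as
$m\to\infty$.
\end{proof}

\section{Relation to Sums of Products: Proof of
\texorpdfstring{\Cref{thm:products}}{the Theorem on Products}}
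\label{sec:products}

The construction in \Cref{sec:construction} works because each target
contributes a single linear expression, which we can kill. Products allow
one target to interact with several others. We use this to write down a
sum of twelve products whose Fourier coefficients are small, however the
targets are represented.

\products*
\begin{proof}
For each $x\in\ZZ/m\ZZ$, choose $\alpha(x),\beta(x)\in A$ with
$\beta(x)-\alpha(x)=x$. Let $x_1,x_2,y_0,y_1,y_2$ be independent and
uniform in $\ZZ/m\ZZ$, and write $a_i=\alpha(x_i)$ and $b_i=\beta(x_i)$.
The random variable
\begin{align*}
F={}&(b_1+b_2)\,\alpha(y_0)+(a_1+a_2)\,\beta(y_0)\\
&+(a_1+b_2)\,\alpha(y_1)+(b_1+a_2)\,\beta(y_1)\\
&+(b_1+a_2)\,\alpha(y_2)+(a_1+b_2)\,\beta(y_2)
\end{align*}
is always a sum of twelve products of two elements of $A$. With
$U=a_1+a_2+b_1+b_2$ and $V=a_1+a_2$, it can be rewritten as
$$F=\big(U\alpha(y_0)+Vy_0\big)+\big(U\alpha(y_1)+(V+x_1)y_1\big)
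+\big(U\alpha(y_2)+(V+x_2)y_2\big).$$

Let $\chi$ be an additive character of $\ZZ/m\ZZ$ of order $d$, so that
$\chi(z)$ depends only on $z\bmod d$. For $u,v\in\ZZ/d\ZZ$, put
$$\Phi(u,v)=\big|\EE_y\,\chi(u\alpha(y)+vy)\big|^2,$$
where $y$ is uniform in $\ZZ/m\ZZ$. The $d$ characters $y\mapsto\chi(vy)$
are distinct. Hence Bessel's inequality gives $\sum_v\Phi(u,v)\leq1$ for
every $u$.

The values $U$ and $V$ depend only on $x_1$ and $x_2$. Averaging first
over $y_0,y_1,y_2$ and then applying the Cauchy--Schwarz inequality, we
find that
\begin{align*}
|\EE\,\chi(F)|^2
&\leq\EE_{x_1,x_2}\big[\Phi(U,V)\,\Phi(U,V+x_1)\,\Phi(U,V+x_2)\big]\\
&\leq\EE_{x_1,x_2}\sum_{u,v\in\ZZ/d\ZZ}
\Phi(u,v)\,\Phi(u,v+x_1)\,\Phi(u,v+x_2)\\
&=\frac1{d^2}\sum_{u\in\ZZ/d\ZZ}
\Big(\sum_{v\in\ZZ/d\ZZ}\Phi(u,v)\Big)^3\leq\frac1d.
\end{align*}
The second inequality holds because all terms are nonnegative and one of
them has $(u,v)\equiv(U,V)\pmod d$.

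Let $G$ be the sum of five independent copies of $F$. Then
$|\EE\,\chi(G)|\leq d^{-5/2}$, and there are at most $\varphi(d)$
characters of order $d$, where $\varphi$ is Euler's function.
By Fourier inversion, every $z\in\ZZ/m\ZZ$ satisfies
$$m\,\mathbb P(G=z)\geq1-\sum_{d\geq2}\frac{\varphi(d)}{d^{5/2}}
=2-\frac{\zeta(3/2)}{\zeta(5/2)}>0,$$
since $\zeta(3/2)<2.62$ and $\zeta(5/2)>1.34$. Thus $z$ is a value of $G$,
and hence a sum of $60$ products.
\end{proof}

\end{document}
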